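\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem*{mthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{A short proof of the relative Nash-Tognoli theorem over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Savi: a nonsingular real algebraic set,
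together with finitely many nonsingular algebraic subsets in general position,
can be moved by a small Nash diffeomorphism onto sets which are described,
globally and locally, by rational polynomials. The version for compact smooth
manifolds is included. The new ingredient is a variety over $\Q$, given by four
matrix equations, which does the work of the Thom spaces: every submanifold is
the transverse preimage of one fixed subvariety. This reduces the relative
problem to the approximation of a single map. In the noncompact case, for a set
of dimension $d$ in $\R^n$, the ambient dimension drops from $n+2d+3$ to
$n+2d+1$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{General introduction}
Nash \cite{Nas52} showed that a compact smooth manifold is diffeomorphic to a
union of connected components of a real algebraic set. Tognoli \cite{Tog73}
removed the unwanted components, using Milnor's algebraic generators of the
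cobordism ring \cite{Mil65}. Two refinements concern us here. First, a smooth
map to a nonsingular algebraic set can be approximated by a regular map, on a
suitable model of its source, if its bordism class is algebraic
\cite{AK81a,BT80}. Second, finitely many submanifolds in general position can be
made algebraic together with the ambient manifold. This is the relative Nash
theorem of Akbulut and King \cite{AK81b}. See \cite[Chapter 14]{BCR98} for the
classical theory, and \cite{Ban26} for recent progress on the embedding
dimension over $\R$.

\subsection*{The $\Q$-algebraicity problem}
By a theorem of Parusi\'nski and Rond \cite{PR20}, every real algebraic set is
homeomorphic to one whose equations have real algebraic coefficients.
Parusi\'nski \cite{Par21} asked whether rational coefficients suffice. As far as
we know, this is still open. Rational models of compact manifolds were first
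considered by Ballico and Tognoli \cite{BT92}; a gap in their argument is
explained in \cite[Remark 4.3]{Sav}. Building on work of Fernando and Ghiloni
\cite{FG}, Ghiloni and Savi \cite{GS} answered the question for sets with at
most isolated singularities. Savi \cite{Sav} then posed and solved the following
problem.

\medskip
\noindent\textsc{Relative $\Q$-algebraicity problem.}
\textit{Can one diffeomorphism carry a nonsingular real algebraic set, and
finitely many nonsingular algebraic subsets in general position, onto
nonsingular sets with rational equations?}
\medskip

The purpose of this paper is to give a simpler proof of Savi's theorem.

\subsection*{The earlier proof and the new one}
The only earlier proof we know is that of \cite{Sav}, which follows the plan of
\cite{AK81b}. It resolves Schubert varieties over $\Q$ and builds, by inductive
surgery, a bordism carrying all the submanifolds. It then makes this bordism
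algebraic in several rounds, each relative to sets produced earlier. A separate
Nash approximation theorem and, in the noncompact case, an algebraic blowing
down complete the argument.

We use none of these steps. We write down a nonsingular variety $\T$ over $\Q$
and a subvariety $\T_0$ such that every submanifold, of any codimension, is the
preimage of $\T_0$ under a transverse map to $\T(\R)$. So a manifold $M$ with
$\ell$ submanifolds is encoded by one map $M\to\T(\R)^\ell$. In the relevant
degrees the homology of $\T(\R)$ comes from sphere bundles over products of
projective spaces. Hence the bordism class of this map is algebraic over $\Q$,
and one approximation finishes the construction. The equations of $\T$ also give
the Nash diffeomorphism, through the implicit function theorem.

Classifying submanifolds by transverse maps is Thom's idea \cite{Tho54}. Pulling
back from algebraic pairs already occurs in \cite{AK81b,Sav}, where the pairs
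are built anew for each bordism by approximation. We have not found the pair
$(\T,\T_0)$ in the literature. It is modelled on the affine modifications of
\cite{KZ99}, and it is similar in spirit to the quadrics which represent motivic
spheres in \cite{ADF17}. Proposition \ref{prop:maps} is a rational form of the
theorem on maps recalled above, and a result of this kind is in \cite{GS}. We
prove it in full, by a variant of Tognoli's argument. The ambient homeomorphisms
come from devices of McShane \cite{McS34} and Klee \cite{Kle55}.

No result of \cite{Sav,GS,FG} is used. Besides standard differential topology
and semialgebraic geometry, the Main Theorem rests on the classical description
of unoriented bordism (Theorem \ref{thm:bordism}). In the noncompact case we
also need, as does \cite{Sav}, a resolution of singularities over $\R$ which
respects general position (Theorem \ref{thm:BV}).

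\subsection*{Structure of the paper \& Main Theorem}
Section \ref{sec:1} fixes the language and reduces all questions about
embeddings to the construction of abstract varieties over $\Q$. Section
\ref{sec:2} introduces $\T$ and finds generators of its homology. Section
\ref{sec:3} contains the approximation of maps and an isotopy lemma. Section
\ref{sec:4} proves the statement below, which combines Theorems
\ref{thm:compact} and \ref{thm:noncompact}. Spaces of smooth or Nash maps carry
the weak $C^\infty$ topology, and $\R^n=\R^n\times\{0\}\subset\R^m$ for
$m\ge n$.

\begin{mthm}
Let $V\subset\R^n$ be a nonsingular algebraic set of dimension $d$, and let
$V_1,\dots,V_\ell$ be nonsingular algebraic subsets of $V$ in general position.
Fix $m\ge\max\{n,2d+1\}$ if $V$ is compact, and $m\ge n+2d+1$ otherwise. Let
$\mathcal U$ and $\mathcal U_i$ be neighborhoods of the inclusions
$V\hookrightarrow\R^m$ and $V_i\hookrightarrow\R^m$. Then there is a Nash
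embedding $h:V\to\R^m$ such that:
\begin{enumerate}[label=\emph{(\roman*)}]
\item $V':=h(V)$ and all the $V_i':=h(V_i)$ are $\Q$-nonsingular $\Q$-algebraic
sets, and the $V'_i$ are in general position in $V'$;
\item $h\in\mathcal U$ and $h|_{V_i}\in\mathcal U_i$ for every $i$;
\item $h$ extends to a semialgebraic homeomorphism of $\R^m$.
\end{enumerate}
\end{mthm}

The Main Theorem of \cite{Sav} is the case $m=\max\{n,2d+1\}$, respectively
$m=n+2d+3$. Theorem \ref{thm:compact} also recovers the statement for smooth and
Nash manifolds \cite[Theorem 4.2]{Sav}.

\section{Review on real loci of $\Q$-varieties}\label{sec:1}

\subsection{$\Q$-Nonsingular sets and $\Q$-varieties}
Manifolds are smooth and of pure dimension, and homology has coefficients in
$\Z/2\Z$. A map is \emph{Nash} if it is smooth and semialgebraic. Submanifolds
$M_1,\dots,M_\ell$ of $M\subset\R^n$ are \emph{in general position} if, at each
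$x\in M$, the normal spaces in $M$ of those $M_i$ which contain $x$ are linearly
independent. This property is invariant under diffeomorphisms.

\begin{definition}[\cite{FG,GS}]
A set $V\subset\R^m$ is \emph{$\Q$-algebraic} if it is the zero set of a family
of rational polynomials. Let $\mathcal I_\Q(V)$ be the ideal of all rational
polynomials vanishing on it. The set is \emph{$\Q$-nonsingular} of dimension $d$
if, near each $a\in V$, it is the zero set of $m-d$ elements of
$\mathcal I_\Q(V)$ with independent gradients at $a$. It is \emph{projectively
$\Q$-closed} if, as a subset of $\PP^m(\R)$, it is the zero set of a family of
rational forms.
\end{definition}

A \emph{$\Q$-variety} is a quasi-projective scheme $X$ over $\Q$, and morphisms
are defined over $\Q$. We call $X$ \emph{nonsingular} of dimension $d$ if it is
smooth of dimension $d$ at every real point. To \emph{shrink} $X$ is to replace
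it by an open subscheme with the same real points.

\begin{lemma}\label{lem:basic}
Let $X$ be a nonsingular $\Q$-variety of dimension $d$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item After shrinking, $X$ is affine and smooth of pure dimension $d$.
\item If $X$ is closed in $\A^m$, then $X(\R)$ is a $\Q$-nonsingular
$\Q$-algebraic set.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) First pass to the locus where $X$ is smooth of dimension $d$. Let
$\overline X$ be a projective closure, and let $\overline X\setminus X$ be the
zero set in $\overline X$ of forms $F_j$ of the same positive degree. Then
$\overline X\setminus\{\sum F_j^2=0\}$ is an affine open subset of $X$
containing $X(\R)$.

(ii) This is the Jacobian criterion, applied to generators of the ideal of $X$.
\end{proof}

In \cite{Sav} the condition on $V=X(\R)$ is phrased differently: $V$ should be
nonsingular, and the localization of $\R[x]/\mathcal I_\Q(V)\R[x]$ at each
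$a\in V$ should be regular of dimension $d$. This also holds in (ii). A real
polynomial vanishing on $V$ has zero Taylor series along $X$ at $a$. So this
localization and the usual local ring of $V$ both equal the local ring of $X_\R$
at $a$.

\subsection{Affine embeddings}
The next lemma is the usual generic projection argument. We use the Weierstrass
theorem with derivatives, in which the coefficients can clearly be taken
rational.

\begin{lemma}\label{lem:embed}
Let $X$ be a nonsingular $\Q$-variety of dimension $d$ and let $m\ge2d+1$. After
shrinking $X$, every smooth map $f:X(\R)\to\R^m$ can be approximated by closed
immersions $e:X\to\A^m$. If $X(\R)$ is compact, we may require $e(X(\R))$ to be
projectively $\Q$-closed.
\end{lemma}

\begin{proof}
Let $X$ be smooth and closed in $\A^k$. We may assume that $f$ is a rational
polynomial map. After re-embedding $X$ by all monomials up to some degree, $f$
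is a constant plus a linear map $L$. Let $\overline X\subset\PP^k$ be the
closure and $H$ the hyperplane at infinity. Consider the complex points of $H$
which lie on $\overline X$, on a secant line of $\overline X$, or on a tangent
line of $X$. Their closure $\Sigma$ has dimension at most $2d<m$. So the linear
maps whose kernel contains no direction in $\Sigma$ form a dense Zariski open
set, and a small rational perturbation puts $L$ in this set. The resulting map
$e$ extends to a morphism $\overline X\to\PP^m$ which is injective on complex
points. The preimage of $\A^m$ is $X$, and $e$ is unramified there. Being also
proper, $e:X\to\A^m$ is a closed immersion.

If $\overline X$ has no real point at infinity, neither has its image, because
the unique preimage of a real point is real. Re-embedding by monomials does not
change $\overline X$. So for the last assertion it suffices to start with $X$
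closed in a sphere. Choose $R\in\Q$ with $R>|x|^2$ on $X(\R)$. The
Positivstellensatz over $\Q$ \cite{Ste74} gives $a_i,b_j\in\Q[X]$ with
$(R-|x|^2)s=1+\sum b_j^2$, where $s=\sum a_i^2$. Then $s$ has no real zero.
Since $1/s=\sum(a_i/s)^2$, the functions $x$, $a_i/s$, $a_ib_j/s$ give a closed
immersion of $\{s\ne0\}$. The sum of their squares is $R$.
\end{proof}

\section{Homology of a universal variety}\label{sec:2}

\subsection{An algebraic substitute for Thom spaces}
Fix $N\ge2$. Below, $A,B$ are symmetric $N\times N$ matrices, $y,w$ are vectors
with $N$ entries, and $|y|^2=\sum y_j^2$.

\begin{definition}
Let $\T$ be the affine $\Q$-variety of quadruples $(A,y,B,w)$ such that
\begin{equation}\label{eq:T}
A^2-A=|y|^2B,\qquad Ay-y=|y|^2w,\qquad AB=BA,\qquad Aw=By.
\end{equation}
Let $\T_0\subset\T$ be the closed subscheme $y=0$.
\end{definition}

Where $|y|^2\ne0$, the first two equations determine $B$ and $w$, and the other
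two follow. So this part $\T^*$ of $\T$ is an open subset of the affine space of
pairs $(A,y)$, of dimension $r:=N(N+1)/2+N$. The remaining real points are those
of $\T_0$. They are the quadruples $(P,0,B,w)$, where $P$ is an orthogonal
projection, $PB=BP$ and $Pw=0$. Those with $P$ of rank $c$ form a vector bundle
$\T_0^c$ over the Grassmannian $G_c(\R^N)$, with total space of dimension $r-c$.

\begin{lemma}\label{lem:T}
The variety $\T$ is nonsingular of dimension $r$, and $\T_0$ is smooth at its
real points. At $p=(P,0,B,w)\in\T_0(\R)$, the differential $dy$ identifies the
normal space of $\T_0$ in $\T$ with $\im P$.
\end{lemma}

\begin{proof}
Let $P$ have rank $c$. Write vectors and matrices in blocks with respect to
$\R^N=\im P\oplus\ker P$. The linearization of \eqref{eq:T} at $p$ is
\[
\dot A_{11}=0,\quad \dot A_{22}=0,\quad \dot y_2=0,\quad
P\dot B-\dot BP=B\dot A-\dot AB,\quad P\dot w=B\dot y-\dot Aw .
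\]
The last two equations determine $\dot B_{12}$ and $\dot w_1$. So a Zariski
tangent vector is determined by the $r$ entries of
$(\dot A_{12},\dot B_{11},\dot B_{22},\dot y_1,\dot w_2)$.

It remains to see that $\T$ has dimension at least $r$ at $p$. If $c=0$, this
holds because $\T_0^0$ has dimension $r$. Otherwise choose a unit vector
$v\in\im P$, put $C=(2P-I)B$, and for small $s>0$ set
\[
A_s=P+sC,\qquad y_s=\sqrt{s-s^2|w|^2}\;v-sw .
\]
Then $|y_s|^2=s$, $A_s^2-A_s=s(B+sB^2)$ and $A_sy_s-y_s=s(w+Cy_s)$. Thus $p$ is
a limit of points of $\T^*$, as required.

Hence $\T$ is smooth at $p$, and the $r$ entries above are free. In particular
$dy$ has image $\im P$. Its kernel is the Zariski tangent space of $\T_0$, and
has dimension $r-c=\dim\T_0^c$. So $\T_0$ is smooth at $p$.
\end{proof}

Consequently, a smooth map $(A,y,B,w)$ to $\T(\R)$ is transverse to $\T_0$ if
and only if $\im dy=\im A$ at every zero of $y$.

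We say that a smooth map $y:M\to\R^N$ \emph{cuts out} a submanifold $M_1$ if
$M_1=y^{-1}(0)$ and $\ker dy_x=T_xM_1$ for all $x\in M_1$.

\begin{lemma}\label{lem:classify}
Let $M$ be a compact manifold and let $y:M\to\R^N$ cut out $M_1$. Then $y$ is a
component of a smooth map $(A,y,B,w):M\to\T(\R)$ which is transverse to $\T_0$
and satisfies $0\le A\le I$.
\end{lemma}

\begin{proof}
Identify a neighborhood of $M_1$ with its normal bundle $\nu$. For $x=(a,v)$
with $v\in\nu_a$ we have
\begin{equation}\label{eq:hadamard}
y(x)=\Lambda_xv,\qquad
\Lambda_x:=\int_0^1\partial_vy(a,tv)\,dt:\nu_a\to\R^N .
\end{equation}
Near $M_1$ the map $\Lambda_x$ is injective. Let $P(x)$ be the orthogonal
projection onto its image, so that $Py=y$. Put $A=\chi P$, where $\chi$ is a
cutoff function with values in $[0,1]$, equal to $1$ near $M_1$ and supported
where $P$ is defined. Then $A^2-A$ and $Ay-y$ vanish near $M_1$. Their quotients
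$B$ and $w$ by $|y|^2$, extended by zero, are therefore smooth, and \eqref{eq:T}
holds. On $M_1$ we have $\im A=\im\Lambda=\im dy$.
\end{proof}

\subsection{The universal variety has $\Q$-algebraic homology}

\begin{definition}
A \emph{$\Q$-cycle} of a $\Q$-variety $T$ is a morphism $Y\to T$, where $Y$ is a
nonsingular $\Q$-variety with $Y(\R)$ compact. It has a homology class and a
bordism class in $T(\R)$.
\end{definition}

\begin{proposition}\label{prop:homology}
For $k\le N-2$, the group $H_k(\T(\R))$ is spanned by $\Q$-cycles.
\end{proposition}

\begin{proof}
The Thom isomorphism gives an exact sequence
\[
H_k(\T^*(\R))\longrightarrow H_k(\T(\R))\xrightarrow{\ \theta\ }
\bigoplus_cH_{k-c}(\T_0^c)=\bigoplus_cH_{k-c}(G_c(\R^N)),
\]
where $\theta$ is transverse intersection with $\T_0$. The space $\T^*(\R)$ is
homotopy equivalent to $S^{N-1}$. So the first group is zero or, if $k=0$, is
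spanned by a rational point. It is thus enough to show that the images of the
$\Q$-cycles span the last group.

The direct sum map $(\R\PP^\infty)^c\to G_c(\R^\infty)$ is injective in
cohomology \cite[\S7]{MS74}, hence surjective in homology. Also $G_c(\R^N)$
contains all Schubert cells of $G_c(\R^\infty)$ of dimension at most $N-c$.
Therefore $H_{k-c}(G_c(\R^N))$ is spanned by the real loci of the products
\[
\Pi=\PP^{a_1}\times\dots\times\PP^{a_c},\qquad \textstyle\sum_j(a_j+1)=k,
\]
embedded by taking direct sums of lines in
$\bigoplus_j\R^{a_j+1}=\R^k\subset\R^N$. Send a line $[x]$ to the projection
$xx^\top/|x|^2$. After shrinking $\Pi$, its points become block diagonal
projections $P$, all of which kill the last basis vector $e_N$. Consider the
sphere bundle
\[
S=\{(P,v,t):P\in\Pi,\ Pv=v,\ |v|^2+t^2=t\}.
\]
It is a nonsingular $\Q$-variety of dimension $k$ with compact real locus. The
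vector $y=v+te_N$ satisfies $|y|^2=t$ and $Py-y=-|y|^2e_N$. Hence
$(P,v,t)\mapsto(P,y,0,-e_N)$ is a $\Q$-cycle of $\T$. The preimage of $\T_0$ is
the section $v=0$, $t=0$, along which $\im dy=\im P$. So $\theta$ sends this
$\Q$-cycle to the class of $\Pi(\R)$.
\end{proof}

\section{$\Q$-Algebraic constructions}\label{sec:3}

\subsection{Bordism classes and approximation of maps}
In this subsection a closed manifold is a compact manifold without boundary, and
bordism is unoriented.

\begin{theorem}[Thom, Milnor, Conner--Floyd]\label{thm:bordism}
\leavevmode
\begin{enumerate}[label=\emph{(\roman*)}]
\item The cobordism ring is generated by the real loci of the spaces $\PP^a$ and
of the smooth hypersurfaces $\sum_{j\le a}x_jy_j=0$ in $\PP^a\times\PP^b$,
$a\le b$ \emph{\cite{Tho54,Mil65}}.
\item Let $K$ have the homotopy type of a finite complex. Let $Y_j\to K$ be maps
from closed manifolds whose classes span $H_k(K)$ for all $k\le d$. Then every
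map from a closed $d$-manifold to $K$ is bordant to a disjoint union of maps
$Q\times Y_j\to Y_j\to K$, with $Q$ a closed manifold
\emph{\cite[\S17]{CF64}}.
\end{enumerate}
\end{theorem}

Products and disjoint unions of $\Q$-cycles are $\Q$-cycles, and semialgebraic
sets have finite homotopy type. So Proposition \ref{prop:homology} and the
K\"unneth formula give the following.

\begin{corollary}\label{cor:bordant}
If $N\ge d+2$, every smooth map from a closed $d$-manifold to $\T(\R)^\ell$ is
bordant to a $\Q$-cycle of $\T^\ell$. \qed
\end{corollary}

\begin{proposition}\label{prop:maps}
Let $T$ be a nonsingular $\Q$-variety, $M$ a closed $d$-manifold, and
$f:M\to T(\R)$ a smooth map bordant to a $\Q$-cycle. Then there are a $\Q$-cycle
$\varphi:X\to T$ and a diffeomorphism $h:M\to X(\R)$ with $\varphi\circ h$
arbitrarily close to $f$.
\end{proposition}

\begin{proof}
Let $F:W\to T(\R)$ be a smooth bordism between $f$ and a $\Q$-cycle $g:Y\to T$.
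We will exhibit $\partial W=M\sqcup Y(\R)$ as the zero set of a section of an
algebraic vector bundle, and approximate that section.

\emph{Step 1: the bundle.} Attach an open collar to $W$ to get a manifold $W^+$
without boundary, and extend $F$ to it. Shrink $Y$ to a smooth closed subvariety
of $\A^{k-1}$, with $k$ large. By Whitney's theorem we can embed $W^+$ in $\R^k$
so that a neighborhood of $Y(\R)$ in $W^+$ is $Y(\R)\times(-1,1)$. Let $G$ be
the Grassmannian over $\Q$ of $(k-d-1)$-planes in $k$-space, and let
$\gamma:W^+\to G(\R)$ assign to each point its normal space. On $Y(\R)$ this
space is spanned by the gradients of the equations of $Y$. So there $\gamma$
comes from a morphism $Y\to G$.

Put $U=\A^k\times G\times T$. Identify $W^+$ with the graph of $(\gamma,F)$ in
$U(\R)$, and $Y$ with the graph of $(\gamma,g)$, which is a closed subvariety of
$U$. Shrink $U$ to a smooth closed subvariety of an affine space, with
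coordinates $x$. Let $E$ be the algebraic vector bundle on $U$ which is the sum
of the tautological bundle of $G$ and the tangent bundles of $G$ and $T$. Since
$W^+$ is a graph, its normal bundle in $U(\R)$ is isomorphic to $E|_{W^+}$.

\emph{Step 2: the section.} Let $\pi:\Omega\to W^+$ be an open tubular
neighborhood in $U(\R)$. As $E|_\Omega\cong\pi^*(E|_{W^+})$, the tautological
section gives a section $\sigma_0$ of $E|_\Omega$ which vanishes transversally,
exactly on $W^+$. Choose $u_0:W^+\to\R$ with regular value $0$ and
$W=\{u_0\le0\}$. Choose $\chi:U(\R)\to[0,1]$, equal to $1$ near $W$ and with
compact support in $\Omega$. Put
\[
\sigma=\chi\,\sigma_0,\qquad u=\chi\cdot(u_0\circ\pi)+1-\chi .
\]
At a common zero we have $\chi>0$, so the point lies in $W^+$. It lies in $W$,
because $u>0$ on $W^+\setminus W$. Thus the section $(\sigma,u)$ of $E\oplus\R$
vanishes transversally, exactly on $\partial W$. Moreover there is a rational
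$R>0$ such that $u=1$ for $|x|\ge R$.

\emph{Step 3: approximation.} Let $q_1,\dots,q_s$ generate the ideal of $Y$ in
$\Q[U]$, and let $\epsilon_1,\dots,\epsilon_t$ be algebraic sections generating
$E\oplus\mathcal O_U$. Near a point of $Y(\R)$, some of the $q_i$ are local
coordinates defining $Y(\R)$. Hadamard's lemma and a partition of unity
therefore give $(\sigma,u)=\sum a_{ij}q_i\epsilon_j$ with smooth $a_{ij}$.
Approximate the $a_{ij}$ by rational polynomials on $|x|\le2R$. We get an
algebraic section $(\sigma',u')$ which vanishes on $Y$, is close to $(\sigma,u)$
on $|x|\le2R$, and has $u'>0$ for $R\le|x|\le2R$.

Let $q=\sum q_i^2$. On the closed set $U(\R)\cap\{|x|\ge2R\}$ the function
$u'/q$ is continuous and semialgebraic, hence of polynomial growth
\cite[Proposition 2.6.2]{BCR98}. So for all large integers $\mu$ the function
\[
u''=u'+q\cdot\bigl(|x|^2/(2R^2)\bigr)^\mu
\]
is positive for $|x|\ge R$. On $|x|\le R$ the added term tends to zero with all
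its derivatives as $\mu\to\infty$.

Let $Z\supset Y$ be the zero scheme of $(\sigma',u'')$. By stability of
transverse zeros, $Z$ is nonsingular of dimension $d$, and $Z(\R)$ is the image
of a small section $\psi$ of a tubular neighborhood of $\partial W$. Since $Z$
contains $Y$, the map $\psi$ is the identity on $Y(\R)$. So the open subscheme
$X=Z\setminus Y$ has real locus $\psi(M)$. Take $h=\psi|_M$, and let $\varphi$
be the projection to $T$.
\end{proof}

\subsection{A Nash isotopy lemma}
A small perturbation of a transverse map moves its preimage by a small
diffeomorphism. We need one diffeomorphism for several maps at once, and we need
it to be Nash. We obtain it by solving a single system of equations.

\begin{lemma}\label{lem:isotopy}
Let $M\subset\R^n$ be a compact manifold, and let $y_1,\dots,y_\ell:M\to\R^N$
cut out submanifolds $M_1,\dots,M_\ell$ in general position. Let
$f_i=(A_i,y_i,B_i,w_i)$ be given by Lemma \ref{lem:classify}. If smooth maps
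$f_i'=(A_i',y_i',B_i',w_i'):M\to\T(\R)$ are sufficiently $C^1$-close to the
$f_i$, there is a diffeomorphism $\psi$ of $M$ with $\psi(M_i)=\{y_i'=0\}$ for
all $i$. If $M$, the $y_i$ and the $f_i'$ are Nash, so is $\psi$.
\end{lemma}

\begin{proof}
Let $\rho$ be the nearest point retraction onto $M$. Let $L_i(x):T_xM\to\R^N$ be
the differential of $y_i$, and $L_i(x)^*$ its adjoint. For $x\in M$ and small
$\lambda=(\lambda_1,\dots,\lambda_\ell)\in(\R^N)^\ell$, put
$z=z(x,\lambda)=\rho\bigl(x+\sum_jL_j(x)^*\lambda_j\bigr)$. Consider the system
\begin{equation}\label{eq:system}
y_i'(z)-y_i(x)+\bigl(|y_i(x)|^2I+I-A_i'(z)\bigr)\lambda_i=0,
\qquad i=1,\dots,\ell .
\end{equation}

Suppose first that $f_i'=f_i$ for all $i$. Then $\lambda=0$ is a solution. The
derivative of the left side with respect to $\lambda$ at $0$ is the symmetric
operator with quadratic form
\[
\Bigl|\sum_iL_i^*\lambda_i\Bigr|^2+\sum_i|y_i|^2|\lambda_i|^2
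+\sum_i\langle(I-A_i)\lambda_i,\lambda_i\rangle .
\]
All the terms are nonnegative. Suppose they all vanish. If $x\notin M_i$, then
$\lambda_i=0$. If $x\in M_i$, then $\lambda_i\in\im A_i=\im L_i$, and
$L_i^*\lambda_i$ is normal to $M_i$. By general position each $L_i^*\lambda_i$
is zero, and so $\lambda=0$. The derivative is therefore invertible at every
$x\in M$.

Now apply the implicit function theorem and the compactness of $M$. There is
$\delta>0$ such that, for $f_i'$ close enough to $f_i$, the system has exactly
one solution $\lambda(x)$ with $|\lambda(x)|\le\delta$. This solution is smooth
in $x$, and tends to $0$ in $C^1$ as the $f'_i$ tend to the $f_i$. Thus
$\psi(x)=z(x,\lambda(x))$ is a diffeomorphism, $C^1$-close to the identity. In
the Nash case the system is semialgebraic, so by uniqueness $\lambda$ and $\psi$
are Nash.

Let $x\in M_i$, and evaluate the primed functions at $\psi(x)$. Then
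\eqref{eq:system} reads $y_i'=(A_i'-I)\lambda_i$. Multiplying by $A_i'$ and
using \eqref{eq:T}, we get
\[
y_i'=|y_i'|^2\,(B_i'\lambda_i-w_i').
\]
The last factor is uniformly bounded, and $y_i'$ is close to $y_i(x)=0$. Hence
$y_i'=0$. So $y_i'\circ\psi$ vanishes on $M_i$ and is $C^1$-close to $y_i$. It
has no other zero near $M_i$, since its operators $\Lambda_x$ in
\eqref{eq:hadamard} are still injective. It has none away from $M_i$, where
$|y_i|$ is bounded below.
\end{proof}

\section{Relative Nash-Tognoli theorem over $\Q$ \& proof of the Main Theorem}
\label{sec:4}

By a \emph{$\Q$-model} of $(M;M_1,\dots,M_\ell)$ we mean a nonsingular
$\Q$-variety $X$, closed nonsingular subvarieties $X_i$, and a diffeomorphism
$g:M\to X(\R)$ with $g(M_i)=X_i(\R)$ for all $i$. The model is \emph{Nash} if
$g$ is.

\begin{lemma}\label{lem:model}
Let $M\subset\R^n$ be a compact manifold with compact submanifolds
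$M_1,\dots,M_\ell$ in general position. Then $(M;M_1,\dots,M_\ell)$ has a
$\Q$-model. If $M$ and the $M_i$ are Nash manifolds, it has a Nash $\Q$-model.
\end{lemma}

\begin{proof}
Choose maps $y_i$ cutting out the $M_i$, Nash in the Nash case, as follows.
\begin{itemize}
\item In the smooth case take $\bigl(\chi\cdot(x-\pi(x)),1-\chi\bigr)$. Here
$\pi$ is the nearest point retraction onto $M_i$, and $\chi$ is a cutoff
function equal to $1$ near $M_i$.
\item If $M_i$ is a nonsingular algebraic set, take generators of its ideal.
This is the only case needed for the Main Theorem.
\item For other Nash manifolds take finitely many global generators of the ideal
sheaf of $M_i$. They exist because, on a compact Nash manifold, a coherent sheaf
of ideals of Nash functions is generated by its global sections \cite{CRS95}.
\end{itemize}
Adding zero components, we may assume that all the $y_i$ have values in $\R^N$,
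with $N\ge\dim M+2$. Lemma \ref{lem:classify} gives
$f=(f_1,\dots,f_\ell):M\to\T(\R)^\ell$.

By Corollary \ref{cor:bordant} and Proposition \ref{prop:maps}, there are a
$\Q$-cycle $\varphi=(\varphi_1,\dots,\varphi_\ell):X\to\T^\ell$ and a
diffeomorphism $h:M\to X(\R)$ such that each $f_i':=\varphi_i\circ h$ is close
to $f_i$. Shrink $X$ to be affine. In the Nash case, approximate $h$ by a
polynomial map followed by the nearest point retraction onto $X(\R)$, so that
$h$ and the $f'_i$ become Nash.

The maps $f_i'$ are still transverse to $\T_0$. So the closed subschemes
$X_i=\varphi_i^{-1}(\T_0)$ are smooth at their real points. With $\psi$ as in
Lemma \ref{lem:isotopy}, the diffeomorphism $g=h\circ\psi$ takes each $M_i$ onto
$X_i(\R)$.
\end{proof}

\begin{theorem}[Relative Nash-Tognoli theorem over $\Q$]\label{thm:compact}
Let $M\subset\R^n$ be a compact manifold of dimension $d$ with compact
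submanifolds $M_1,\dots,M_\ell$ in general position, and let
$m\ge\max\{n,2d+1\}$. The inclusion $\iota:M\hookrightarrow\R^m$ can be
approximated by embeddings $h$ such that $h(M)$ and all the $h(M_i)$ are
$\Q$-nonsingular $\Q$-algebraic sets and $h(M)$ is projectively $\Q$-closed.

If $M$ and the $M_i$ are Nash manifolds, $h$ can be chosen to be Nash and to
extend to a semialgebraic homeomorphism of $\R^m$.
\end{theorem}

\begin{proof}
Take a $\Q$-model $(X,X_i,g)$ from Lemma \ref{lem:model}. By Lemma
\ref{lem:embed}, approximate $\iota\circ g^{-1}$ by a closed immersion
$e:X\to\A^m$ with $e(X(\R))$ projectively $\Q$-closed. Put $h=e\circ g$. Lemma
\ref{lem:basic}(ii) applies to $e(X)$ and to each $e(X_i)$.

In the Nash case $h$ is Nash. Fix $\varepsilon>0$ with $\varepsilon\sqrt m<1$.
Since $M$ is a compact submanifold and $h-\iota$ is $C^1$-small, we may assume
that its components $u_j$ are $\varepsilon$-Lipschitz for the Euclidean
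distance. The functions
\[
\widetilde u_j(x)=\min_{a\in M}\bigl(u_j(a)+\varepsilon|x-a|\bigr)
\]
are semialgebraic $\varepsilon$-Lipschitz extensions of the $u_j$ to $\R^m$. By
the contraction principle, $\id+\widetilde u$ is a homeomorphism of $\R^m$. It
extends $h$.
\end{proof}

For the noncompact case we quote a form of Hironaka's theorem. Let $Z$ be a
reduced variety in characteristic zero. Let $D$ be a Weil divisor on $Z$, that
is, a combination of irreducible subvarieties, each of codimension one in every
irreducible component of $Z$ containing it. The pair $(Z,D)$ is
\emph{stable-snc} at a point if $Z$ embeds locally in a smooth variety with
regular coordinates $x_k$ in which, for pairwise disjoint index sets
$I_0,I_1,\dots,I_s,J$:
\begin{itemize}
\item the irreducible components of $Z$ through the point are
$\{x_k=0:k\in I_0\cup I_j\}$, for $1\le j\le s$;
\item $D$ is the restriction to $Z$ of a combination of the hypersurfaces
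$x_k=0$, for $k\in J$.
\end{itemize}

\begin{theorem}[{Bierstone--Vera Pacheco \cite[Theorem 1.8]{BV15}}]\label{thm:BV}
There is a finite sequence of blowings-up $Z'\to Z$, leaving the stable-snc
points of $(Z,D)$ untouched, such that $(Z',D')$ is everywhere stable-snc. Here
$D'$ is the birational transform of $D$ plus the exceptional divisors.
\end{theorem}

\begin{lemma}\label{lem:model2}
Let $V,V_1,\dots,V_\ell$ be as in the Main Theorem, with $V$ noncompact. Then
$(V;V_1,\dots,V_\ell)$ has a Nash $\Q$-model.
\end{lemma}

\begin{proof}
We first compactify. Shrinking works over $\R$ as it does over $\Q$. So $V$ is
the real locus of a smooth affine $\R$-variety $\mathcal V$, and the $V_i$ are
the real loci of smooth closed subvarieties $\mathcal V_i$ whose conormal spaces
are independent at every complex point. A subvariety $\mathcal V_i$ of
codimension zero is a union of components of $\mathcal V$. Its closure in a
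smooth compactification is again a union of components, so we may disregard it
for now. The reduced variety
\[
Z^\circ=(\mathcal V\times\{0\})\cup\bigcup_i(\mathcal V_i\times\A^1)
\subset\mathcal V\times\A^1
\]
is stable-snc. Apply Theorem \ref{thm:BV} to a projective closure $Z$ of
$Z^\circ$, with $D$ its reduced hyperplane section at infinity. Then $Z'$ is
projective and $Z'\setminus D'=Z^\circ$.

The local coordinates show that components of $Z'$ which meet also meet outside
$D'$. Hence the closure $\overline{\mathcal V}$ of $\mathcal V\times\{0\}$ in
$Z'$ is smooth, and so is the closure of each $\mathcal V_i\times\A^1$. Let
$\overline{\mathcal V}_i$ be the trace of the latter on $\overline{\mathcal V}$,
and let $D_j$ be the irreducible components of $D'\cap\overline{\mathcal V}$.
These subvarieties of $\overline{\mathcal V}$ are locally defined by disjoint
sets of coordinates. They are therefore smooth and in general position. Removing
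the $D_j$ gives back $\mathcal V$ and the $\mathcal V_i$.

After shrinking $\overline{\mathcal V}$ to be affine, all the real loci are
compact nonsingular algebraic sets. Apply Lemma \ref{lem:model} to
$\overline{\mathcal V}(\R)$, with the submanifolds $\overline{\mathcal V}_i(\R)$
and $D_j(\R)$. From the resulting Nash $\Q$-model remove the closed subvarieties
which correspond to the $D_j$. What remains is a Nash $\Q$-model of
$(V;V_1,\dots,V_\ell)$.
\end{proof}

\begin{theorem}\label{thm:noncompact}
Let $V,V_1,\dots,V_\ell$ be as in the Main Theorem, with $V$ noncompact, and let
$m\ge n+2d+1$. The inclusion $V\hookrightarrow\R^m$ can be approximated by Nash
embeddings $h$ such that $h(V)$ and all the $h(V_i)$ are $\Q$-nonsingular
$\Q$-algebraic sets and $h$ extends to a semialgebraic homeomorphism of $\R^m$.
\end{theorem}

\begin{proof}
Take a Nash $\Q$-model $(X,X_i,g)$ from Lemma \ref{lem:model2}. By Lemma
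\ref{lem:embed}, after shrinking $X$ there is a closed immersion
$e:X\to\A^{m-n}$ close to the zero map. By the Weierstrass theorem there is a
morphism $p:X\to\A^n$ close to $g^{-1}$. Then $(p,e):X\to\A^m$ is a closed
immersion, and $h=(p,e)\circ g$ is close to the inclusion. Lemma
\ref{lem:basic}(ii) applies to the images of $X$ and of the $X_i$.

The sets $V\subset\R^n$ and $e(X(\R))\subset\R^{m-n}$ are closed. The
semialgebraic Tietze theorem \cite[Proposition 2.6.9]{BCR98} gives continuous
semialgebraic maps $a:\R^n\to\R^{m-n}$ and $b:\R^{m-n}\to\R^n$ which extend
$e\circ g$ and $(p-g^{-1})\circ e^{-1}$ respectively. The shear
$(x,t)\mapsto(x,t+a(x))$, followed by the shear $(x,t)\mapsto(x+b(t),t)$, is a
semialgebraic homeomorphism of $\R^m$ which extends $h$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Restriction to $V_i$ is continuous. After making $\mathcal U$ smaller we may
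thus assume that $h\in\mathcal U$ implies $h|_{V_i}\in\mathcal U_i$ for all $i$.
Now apply Theorem \ref{thm:compact} if $V$ is compact, and Theorem
\ref{thm:noncompact} otherwise. The $V_i'$ are in general position because
$h:V\to V'$ is a diffeomorphism.
\end{proof}

\end{document}
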